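\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Belief identification with stakes in the proxy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Tsakas showed that beliefs can be separated from state-dependent utilities by means of a proxy, provided that the proxy has a known distribution and the agent has no stakes in it given the state. I replace both assumptions with arbitrary log-linear restrictions, and characterize exactly which restrictions identify generic beliefs. Three mechanisms turn out to account for every case: monotonicity, linearity and overdetermination. The first generalizes the classical assumption of state-independent utilities, and the second generalizes Tsakas's theorem. The characterization yields sharp bounds. For instance, take two independent proxies with $N_1,N_2\geq2$ values and unknown distributions, and let the agent have separable stakes in both. Then generic beliefs over $K$ states are identified if and only if $K\leq(N_1-1)(N_2-1)$.
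\end{abstract}

\section{Introduction}

\subsection{Background}

Choices among bets reveal the product of a probability and a marginal utility. They do not reveal the two factors. In the well-known example of Aumann \citep[see][]{Dreze1987}, a spouse is seriously ill. A wife who pays a lot for a bet on her husband's recovery may be optimistic, or she may have little use for money without him.

\citet{Tsakas2025} resolves this by adding a second variable, the \emph{proxy}, such as the husband's assignment in a clinical trial. His main theorem makes two strong assumptions about it. First, once the husband's health is given, the assignment does not affect the wife's utility. Second, the analyst knows the probability that she attaches to each assignment. Her belief is then identified exactly when a rank condition holds.

Either assumption can easily fail. Treatments have costs and side effects, and the wife may doubt the odds that are announced to her. Since some restriction is unavoidable, the question is which restrictions are enough.

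\subsection{Contribution}

I answer this question for all log-linear restrictions. The analyst knows only that log marginal utility lies in some linear space $L$, and she knows the log-probabilities of the proxy only up to some linear space $V$. Both spaces are arbitrary, apart from containing the constants. Tsakas's model is one choice of $(L,V)$.

The main result (Theorem \ref{T:main}) is a necessary and sufficient condition on $(L,V)$ for almost every belief to be identified. Identification is global throughout. The condition is checked by an elimination procedure with three rules. It is easy to see that each rule is valid. The substance of the theorem is that there is no fourth rule: whatever the procedure leaves over is unidentified on an open set of beliefs. This includes the borderline case with as many unknowns as equations, where Tsakas's smallest proxies lie and where counting dimensions settles nothing.

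To illustrate, let there be $K$ states, and let the proxy consist of $m\geq 2$ independently randomized binary treatments. We want the agent's belief given that no treatment is administered. The exact conditions for generic identification are as follows (Corollaries \ref{C:separable} and \ref{C:interactions}).

\begin{center}
\begin{tabular}{lll}
\hline
Stakes in the treatments & Their probabilities & Identified iff\\
\hline
none (Tsakas) & known & $K\leq 2^m$\\
one unknown factor per treatment & unknown & $K\leq 2^m-m-1$\\
one per treatment and state & unknown & $K(m+1)<2^m$\\
in each state, interactions up to order $k$ & unknown & $K\sum_{j=0}^k\binom mj<2^m$\\
\hline
\end{tabular}
\end{center}

\noindent Thus, for $K\geq3$, a single additional coin pays for both separable stakes and unknown probabilities.

One might also hope for a simple test, like Tsakas's rank condition, that decides identification at \emph{each} belief. I give one for a class of models containing his, and show that the problem is NP-hard already with two independent proxies (Theorem \ref{T:pointwise}).

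\subsection{Literature}

Three lines of work are relevant. The first studies state-dependent utility. Beliefs have been identified from hypothetical preferences \citep{KSV1983}, from the agent's influence on the state \citep{Dreze1987}, and from stochastic choice \citep{Lu2019}. The closest paper is \citet{Tsakas2025}, from which I take the extended state space, the uninformative event and the running example.\footnote{The labels $(P_0)$--$(P_3)$ and the theorem number below refer to the arXiv version of that paper.}

The second is statistical. Rank conditions for local identification are classical \citep{Rothenberg1971}, and so is the use of surplus equations to obtain generic global identification \citep{McManus1992}. \citet{EvansDidelez2015} recover a distribution from a selected sample by using constraints, such as independence, on one of its marginals. Mathematically, their problem corresponds to an agent with no stakes in the proxy. The idea that independence can replace a known marginal is theirs, and the sufficiency part of Corollary \ref{C:separable} is close to their results. Here stakes are restricted arbitrarily, and the condition obtained is also necessary.

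The third studies uniqueness of solutions of sparse polynomial systems. My monotonicity rule is a sign condition of the kind that \citet{Muller2016} use to characterize injectivity for \emph{all} coefficients. For integer exponents and complex roots, \citet{EsterovGusev2015} classify the generic systems with a single root. In the same setting, \citet{Esterov2019} shows that the discriminant of a reduced irreducible system is a hypersurface unless the system is essentially linear. Lemma \ref{L:fold} is a counterpart of the last result for real exponents, positive coefficients and real solutions. I prove it directly, with an argument inspired by the Cayley trick and by projective duality \citep{GKZ1994}. The reduction to irreducible systems follows the pattern of \citet{DM1958}.

\subsection{Structure of the paper}

Section \ref{S:problem} sets up the model, and Section \ref{S:main} states the characterization. Section \ref{S:size} derives the sharp bounds. Section \ref{S:pointwise} turns to identification at a given belief, and Section \ref{S:conclusion} closes with the scope of the results. The proofs are in the Appendix.

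\section{The identification problem with stakes}\label{S:problem}

Let $S$ be a set of $K\geq2$ states, and $T$ a set of $N$ values of the proxy. An act assigns a lottery over a finite set of prizes to each $(s,t)$. The analyst observes the agent's preferences over acts. These are represented by
$$f\mapsto\sum_{s,t}\pi(s,t)\,u_{s,t}(f_{s,t}),$$
where the actual belief $\pi\in\Delta(S\times T)$ has full support and each $u_{s,t}$ is a nonconstant expected utility function. For each $(s,t)$, fix lotteries $q^+_{s,t}$ and $q^-_{s,t}$ such that the first is strictly preferred at $(s,t)$, e.g., one dollar and nothing. The agent's \emph{stakes} are
$$\gamma(s,t):=u_{s,t}(q^+_{s,t})-u_{s,t}(q^-_{s,t})>0.$$
Her preferences reveal the product $\pi\gamma$ up to scale.

Products, logarithms and exponentials of functions are taken pointwise. I regard $\R^S$ and $\R^T$ as the subspaces of $\R^{S\times T}$ whose elements depend on one coordinate only.

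\begin{definition}\textsc{(Design).}
A design consists of linear spaces $L\subseteq\R^{S\times T}$ and $V\subseteq\R^T$, both containing the constants, and a nonempty event $E\subseteq T$. The analyst assumes the following:
\begin{itemize}
\item[$(R_0)$] \textsc{Restricted stakes:} $\log\gamma\in L$.
\item[$(R_1)$] \textsc{Uninformative event:} The belief of interest is $\mu=\pi_S(\cdot|E)$.
\item[$(R_2)$] \textsc{Restricted marginal:} $\log(\pi_T/p)\in V$ for a known full-support $p\in\Delta(T)$.
\end{itemize}
\end{definition}

\begin{example}\label{E:tsakas}\textsc{(Tsakas's proxy).}
His condition $(P_0)$ says that $u_{s,t}$ does not depend on $t$. With reference lotteries that do not depend on $t$, this gives $(R_0)$ for $L=\R^S$. His $(P_1)$ is $(R_1)$. His $(P_2)$ says that $\pi_T$ is known, which is $(R_2)$ when $V$ consists of the constants. His Theorem 1 states that $\mu$ is then identified if and only if $(P_3)$ holds, i.e., the $K$ vectors $\pi_T(\cdot|s)$ are linearly independent.
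\end{example}

\begin{example}\label{E:trial}\textsc{(Costly treatments).}
The husband is assigned a drug $t_1\in T_1$ and a course of physiotherapy $t_2\in T_2$. The wife believes that the assignments are independent, but we do not know her odds. So $p$ is uniform, and $V$ consists of the additive functions $v_1(t_1)+v_2(t_2)$. Her utility for money $x$ is
$$-\exp\bigl(-\rho\,[x-c(s)-c_1(t_1)-c_2(t_2)]\bigr),$$
where risk aversion $\rho>0$ and all costs are unknown. Then $(R_0)$ holds with $L=\R^S+V$, while $(P_0)$ and $(P_2)$ need not hold. If $\rho$, $c_1$ and $c_2$ may also depend on $s$, then $(R_0)$ holds with $L=\{h:h(s,\cdot)\in V\text{ for all }s\}$.
\end{example}

A representation $(u',\pi')$ of the agent's preferences is \emph{admissible} if it satisfies $(R_0)$ and $(R_2)$. The belief $\mu$ is \emph{identified at $\pi$} if $\pi'_S(\cdot|E)=\mu$ for every admissible representation.

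Write $\nu_t:=\pi_S(\cdot|t)$, and call $\nu=(\nu_t)_{t\in T}$ the \emph{profile}. For $\ell\in\R^{S\times T}$, call $\ell_t:=\ell(\cdot,t)$ a \emph{column} of $\ell$. Set $\Lambda:=L+V$, and consider the following equations in the unknown $\ell\in\Lambda$:
\begin{equation}\label{EQ:system}
\sum_{s\in S}\nu_t(s)\,e^{\ell(s,t)}=1\qquad\text{for every }t.
\end{equation}

\begin{lemma}\label{L:reduction}
A belief $\pi'$ is part of an admissible representation if and only if $\pi'\propto\pi e^h$ for some $h\in L$ such that $\ell=h-v$ solves \eqref{EQ:system} for some $v\in V$. In that case $\pi'_S(\cdot|t)=\nu_te^{\ell_t}$.
\end{lemma}

Hence identification depends only on the design and on $\pi$. I say that $\mu$ is \emph{generically identified} if it is identified at Lebesgue-almost every $\pi$.

\section{Main identification result}\label{S:main}

The truth corresponds to the solution $\ell=0$. There are three reasons why a subset of the equations may have no other solution.

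\begin{definition}\label{D:rules}\textsc{(Three mechanisms).}
For a nonempty $B\subseteq T$ and a linear space $\Gamma\subseteq\R^{S\times B}$, consider the following properties:
\begin{itemize}
\item[$(C_1)$] \textsc{Monotonicity:} Every nonzero $\ell\in\Gamma$ has a nonzero column that does not take both signs.
\item[$(C_2)$] \textsc{Linearity:} The space $\Gamma$ is \emph{labelled}: there are a finite set $C$ and maps $\kappa:S\times B\to C$ and $\kappa_0:B\to C$ such that $\Gamma=\{\ell^x:x\in\R^C\}$, where
$$\ell^x(s,t):=x(\kappa(s,t))-x(\kappa_0(t)).$$
Moreover, for some $\sigma:B\to S$, no nonzero $\ell\in\Gamma$ vanishes at all points $(\sigma(t),t)$.
\item[$(C_3)$] \textsc{Overdetermination:} For every nonempty $I\subseteq B$, the elements of $\Gamma$ that vanish outside $S\times I$ form a space of dimension less than $|I|$.
\end{itemize}
\end{definition}

The simplest instance of $(C_1)$ is a space whose elements have constant columns. This is the classical case in which the agent has no stakes in the state. Under $(C_2)$, the equations are linear in the variables $e^{x}$. Example \ref{E:tsakas} with $N\geq K$ is of this type: take $\kappa(s,t)=s$, and let $\kappa_0$ assign one further label to every $t$. Under $(C_3)$, every group of equations outnumbers the unknowns that appear only in that group.

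The mechanisms can be chained, since resolving some columns leaves fewer unknowns in the others. Write $\Gamma|_B$ for the space of restrictions to $S\times B$ of elements of $\Gamma$.

\begin{definition}\textsc{(Residual space).}
Start from $\Gamma=\Lambda$. If some $\Gamma|_B$ is nonzero and satisfies one of $(C_1)$--$(C_3)$, replace $\Gamma$ by $\{\ell\in\Gamma:\ell_t=0\text{ for all }t\in B\}$. Repeat until no such $B$ remains. The final space $\Lambda^*$ is the residual space.
\end{definition}

Each step lowers the dimension, so the procedure stops. It does not use any choice data.

\begin{theorem}[Main identification result]\label{T:main}
For every design, $\Lambda^*$ does not depend on the order of elimination. The belief $\mu$ is generically identified if and only if
\begin{equation}\label{EQ:criterion}
\text{every }h\in L\cap(\Lambda^*+V)\text{ is constant on }S\times E.
\end{equation}
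More precisely:
\begin{itemize}
\item[(a)] If \eqref{EQ:criterion} holds, then $\mu$ is identified for all profiles outside a null set, whatever the marginal $\pi_T$.
\item[(b)] If \eqref{EQ:criterion} fails, then $\mu$ is unidentified on a nonempty open set of beliefs $\pi$.
\item[(c)] If $E=\{t\}$, then \eqref{EQ:criterion} says that $\ell_t=0$ for all $\ell\in\Lambda^*$. When it fails, $\mu$ is unidentified on a nonempty open set of profiles, whatever the marginal $\pi_T$.
\end{itemize}
\end{theorem}

The following example shows why the necessity part cannot be obtained from a rank condition.

\begin{example}\textsc{(Same ranks, different answers).}
Let $K=|B|=2$. Let $\Gamma$ consist of the arrays with columns $(a,a)$, and $\Gamma'$ of those with columns $(a,-a)$, where $a\in\R^S$. Each gives two equations in two unknowns. Their Jacobians at $\ell=0$ differ only in the sign of a row, and both are invertible when $\nu_1\neq\nu_2$. At every such profile, zero is the only solution in $\Gamma$, because the equations are linear in $e^a$. At every such profile, $\Gamma'$ has the second solution $a=\log(\nu_2/\nu_1)$.
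\end{example}

The proof shows that this contrast is general. In an irreducible square system that is not monotone, the Jacobian determinant changes sign. If a certain second derivative is nonzero at one of its simple zeros, then a second solution exists at almost all nearby profiles. If that derivative always vanishes, then a space built from $\Gamma$ contains all powers of a certain function. The level sets of this function supply the labels in $(C_2)$.

\section{The size of the proxy}\label{S:size}

In this section $E$ is a singleton, such as the control arm of a trial. I first consider stakes in the proxy that do not interact with the state. Call $W\subseteq\R^T$ a \emph{partition space} if it consists of all functions that are constant on the cells of some partition of $T$.

\begin{corollary}[Separable stakes]\label{C:separable}
Let $\Lambda=\R^S+W$, where the linear space $W\subseteq\R^T$ contains the constants, and set $c:=N-\dim W$. Then $\mu$ is generically identified if and only if either $K\leq c$, or $K=c+1$ and $W$ is a partition space.
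\end{corollary}

When $W$ consists of the constants, we recover Tsakas's bound $K\leq N$. Now let $W$ be the space of additive functions on a product of at least two nontrivial factors. It separates points and is not all of $\R^T$, so it is not a partition space. The bound is therefore $K\leq(N_1-1)(N_2-1)$ for two factors of sizes $N_1$ and $N_2$, and $K\leq2^m-m-1$ for $m$ binary factors.

\medskip\noindent\textbf{Example \ref{E:trial} (continued).}
Let $s_1$ be recovery and $s_2$ paralysis, and take $L=\R^S+V$. Rows are placebo and drug, and columns are no, light and intensive physiotherapy. The event $E$ is the upper left cell. Suppose the wife's choices reveal that $\pi\gamma$ is proportional to
$$w(s_1,\cdot)=\begin{pmatrix}3&6&12\\18&30&36\end{pmatrix},\qquad
w(s_2,\cdot)=\begin{pmatrix}9&8&6\\14&10&8\end{pmatrix}.$$
Let $x$ be the value of a dollar at $s_2$ relative to $s_1$. Independence requires $x\,w(s_1,\cdot)+w(s_2,\cdot)$ to have rank one. The unknown costs and odds only rescale rows and columns, so they do not affect this requirement. The minor of the first two columns is $-2(3x-1)(3x-11)$, and that of the first and third is $-12(3x-1)^2$. Thus $x=1/3$ and $\mu(s_1)=0.10$. Without the third column, $x=11/3$ and $\mu(s_1)=0.55$ would fit equally well.

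\medskip
Far richer stakes can be accommodated. The next result lets treatments interact with each other, and lets every interaction depend freely on the state.

\begin{corollary}[State-dependent stakes]\label{C:interactions}
Let $T=\{0,1\}^m$, and let $W$ be the space of polynomial functions on $T$ of degree at most $k$, where $1\leq k\leq m$. Let $L=\{h:h(s,\cdot)\in W\text{ for all }s\}$ and $V\subseteq W$. Then $\mu$ is generically identified if and only if
$$K\sum_{j=0}^k\binom mj<2^m.$$
\end{corollary}

The inequality is strict. With two states and $k=1$, three treatments give eight equations in eight unknowns, and yet four treatments are needed.

\begin{remark}
Suppose that $\Lambda^*=\{0\}$ and that $L\cap V$ contains only constants. Then the proof of Theorem \ref{T:main}(a) identifies the whole of $\pi$, and hence $\gamma$ up to scale. So, under the weaker restrictions, one can test whether $\gamma$ depends on the proxy, or whether the agent accepts the announced odds.
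\end{remark}

\section{Identification at a given belief}\label{S:pointwise}

Theorem \ref{T:main} tells the analyst which designs to use. Once the data are in, she may also ask whether her subject falls in the exceptional set. Define the linear map $M(\nu)$ with rows
$$M_t(\nu)\,\ell:=\sum_{s\in S}\nu_t(s)\,\ell(s,t).$$
This is the Jacobian of \eqref{EQ:system} at $\ell=0$.

\begin{theorem}\label{T:pointwise}
\begin{itemize}
\item[(a)] Let $\Lambda$ be labelled. Then all admissible representations have the profile $\nu$ if and only if $M(\nu)$ is injective on $\Lambda$.
\item[(b)] Let $T=T_1\times T_2$, let $V$ be the additive functions, let $L=\R^S+V$, and let $E$ be a singleton. Given $S$, $T_1$, $T_2$ and a rational profile, it is NP-hard to decide whether $\mu$ is unidentified. This remains so when $K\leq(|T_1|-1)(|T_2|-1)$.
\end{itemize}
\end{theorem}

For full-support $\pi$, part (a) contains Tsakas's theorem. In Example \ref{E:tsakas} we have $\Lambda=\R^S$, so injectivity of $M(\nu)$ is $(P_3)$. A nonzero solution $a\in\R^S$ is nonconstant, and it changes $\mu$ into a multiple of $\mu e^a$ for any $E$. The accompanying utility $e^{-a}u$ still satisfies $(P_0)$. Part (b) shows that, unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable condition plays the role of $(P_3)$ in general.

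\section{Conclusion}\label{S:conclusion}

A proxy can identify beliefs even when the agent cares about it and the analyst does not know its distribution. Among log-linear restrictions, Theorem \ref{T:main} says exactly how far the two assumptions can be relaxed. The restrictions that remain are still exogenous. The analysis also maintains expected utility, finite state spaces and full support, and it does not cover restrictions that take the form of inequalities.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs}

\begin{proof}[\textup{\textbf{Proof of Lemma \ref{L:reduction}}}]
Two affine functions that represent the same preferences on the convex set of acts are positive affine transformations of each other. So an admissible $(u',\pi')$ satisfies $\pi'\gamma'=\beta\pi\gamma$ for some $\beta>0$. It follows that $h:=\log(\pi'/\pi)\in L$. By $(R_2)$, $v:=\log(\pi'_T/\pi_T)\in V$. Then $\pi'_S(\cdot|t)=\nu_te^{\ell_t}$ for $\ell=h-v$, which gives \eqref{EQ:system}.

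Conversely, let $h-v$ solve \eqref{EQ:system}, and set $\pi'\propto\pi e^h$ and $u':=e^{-h}u$. This pair represents the same preferences. It has $\log\gamma'=\log\gamma-h\in L$ and $\pi'_T\propto\pi_Te^v$, so it is admissible.
\end{proof}

\paragraph{Notation and preliminary facts.}
Given $\Gamma\subseteq\R^{S\times B}$, profiles are indexed by $B$ and have full support. A \emph{solution} is an $\ell\in\Gamma$ that satisfies \eqref{EQ:system} for $t\in B$. Each column of a solution is zero or takes both signs. The same is true of each column of an element of $\ker M(\nu)$.

Let $A_t$ be the set of functionals $\ell\mapsto\ell(s,t)$ on $\Gamma$, for $s\in S$. Let $U_I$ be the span of $\bigcup_{t\in I}A_t$, and let $r(I):=\dim U_I=\dim\Gamma|_I$. Call $I$ \emph{tight} if $r(I)=|I|$. Call $\Gamma$ \emph{irreducible} if $B$ is tight and $r(I)>|I|$ for all nonempty $I\subsetneq B$. I use three facts.

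\begin{itemize}
\item[(F1)] By the theorem of \citet{Rado1942}, finitely many finite sets of vectors have linearly independent representatives if and only if any $j$ of the sets span at least $j$ dimensions, for every $j$. Suppose that, for some distinct indices $t$, a representative from $A_t$ is replaced by $M_t(\nu)$. Then independence persists for almost every $\nu$. Indeed, some minor is a polynomial in $\nu$ that is nonzero at a vertex of $\Delta(S)^B$.
\item[(F2)] Each of $(C_1)$--$(C_3)$ implies $\dim\Gamma\leq|B|$, and $(C_3)$ implies $\dim\Gamma<|B|$. For $(C_1)$, this holds because $M(\nu)$ is injective. The other cases are immediate.
\item[(F3)] If $J$ is minimal with $r(J)<|J|$, then $\Gamma|_J$ satisfies $(C_3)$. Indeed, for nonempty $I\subseteq J$ the dimension in $(C_3)$ is $r(J)-r(J\setminus I)<|I|$.
\end{itemize}

\begin{lemma}\label{L:count}
If $\dim\Gamma<|B|$, then for almost every $\nu$ each solution has a zero column.
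\end{lemma}

\begin{proof}
Consider the pairs $(\ell,\nu)$ such that $\ell\in\Gamma$ has no zero column and is a solution at $\nu$. At such a pair every $\ell_t$ is nonconstant. So equation $t$ has nonzero derivative in $\nu_t\in\Delta(S)$, and it involves no other component of $\nu$. The pairs therefore form a submanifold of codimension $|B|$. Its dimension is less than that of the set of profiles, so its projection on that set is null.
\end{proof}

\begin{lemma}\label{L:valid}
If $\Gamma$ is labelled, then zero is the only solution if and only if $M(\nu)$ is injective. If $\Gamma$ satisfies one of $(C_1)$--$(C_3)$, then zero is the only solution for almost every $\nu$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be labelled, and write $g=e^x$. Then $\ell^x$ is a solution if and only if $M(\nu)\ell^g=0$, and $\ell^x=0$ if and only if $\ell^g=0$. Every element of $\Gamma$ equals $\ell^g$ for a strictly positive $g$, since adding a constant to $g$ does not change $\ell^g$. This proves the first claim.

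Under $(C_2)$, the map $M$ is injective at the vertex given by $\sigma$, and hence at almost every $\nu$. Under $(C_1)$, there is never a nonzero solution. Under $(C_3)$, apply Lemma \ref{L:count}, for each nonempty $I\subseteq B$, to the elements that vanish outside $S\times I$, viewed as a subspace of $\R^{S\times I}$.
\end{proof}

\begin{lemma}\label{L:singular}
Let $\Gamma$ be irreducible and violate $(C_1)$, and set $n=|B|$. Then at some profile $M(\nu)$ has rank $n-1$, its kernel is spanned by a vector $y$ with no zero column, and its left kernel is spanned by a vector $\lambda\in\R^B$ with no zero entry.
\end{lemma}

\begin{proof}
\textsc{Step 1: The kernel.} Fix a basis of $\Gamma$, and let $D(\nu):=\det M(\nu)$. Since $D$ is linear in each $\nu_t$, it is an average, with strictly positive weights, of its values at the vertices of $\Delta(S)^B$. By (F1) these values are not all zero. As $(C_1)$ fails, there is an $\ell\neq0$ whose columns are each zero or take both signs. This $\ell$ lies in $\ker M(\nu)$ for some profile. Thus the vertex values take both signs, and by continuity $D$ takes both signs on profiles.

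Take a generic pair of profiles at which $D$ has opposite signs, and pass from one to the other one component at a time. This yields $j\in B$ and two profiles that differ only in component $j$ and at which $D$ has opposite signs. These signs survive small changes of the common part $\nu_{-j}$.

For $t\neq j$, the sets $(A_i)_{i\neq j}$ together with a second copy of $A_t$ satisfy Rado's condition, by irreducibility. So by (F1) we may perturb $\nu_{-j}$ so that, for each $t\neq j$, the rows $(M_i)_{i\neq j}$ and some element of $A_t$ are independent. The common kernel of these $n-1$ rows is then spanned by a vector $y$ with $y_t\neq0$ for all $t\neq j$. Also $y_j\neq0$, since $D\neq0$ at the two profiles. On the segment between them $D$ has a zero, and there the kernel of $M$ is spanned by $y$.

Hence the set $\Sigma$ of profiles at which $M$ has rank $n-1$ and the kernel vector $y$ has no zero column is nonempty. At $\nu\in\Sigma$ each $y_t$ is nonzero with mean zero, so it is nonconstant. Consequently, for each $t$,
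\begin{equation}\label{EQ:adjust}
\text{if $y'$ is close to $y$, then $\nu'_t\cdot y'_t=0$ for some $\nu'_t$ close to $\nu_t$.}
\end{equation}

\textsc{Step 2: The left kernel.} At $\nu\in\Sigma$ the adjugate of $M$ is a nonzero multiple of $y\lambda^{\top}$. So the derivative of $D$ is a nonzero multiple of
\begin{equation}\label{EQ:normal}
\delta\mapsto\sum_{t\in B}\lambda_t\,(\delta_t\cdot y_t),
\end{equation}
where each $\delta_t\in\R^S$ sums to zero. This functional is nonzero. Near $\nu$, the set $\{D=0\}$ is thus a smooth hypersurface contained in $\Sigma$.

Choose $\nu\in\Sigma$ at which the support $I$ of $\lambda$ is maximal. By continuity and maximality, the support equals $I$ at all nearby zeros of $D$. So, near $\nu$, we have $D=0$ if and only if the rows in $I$ are dependent. This condition does not involve the components outside $I$. Hence the tangent hyperplane of the hypersurface does not change when these components are moved slightly.

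Suppose that $I\neq B$. The rows in $I$ have rank at most $|I|-1$, while $\dim\Gamma|_I\geq|I|+1$. So they annihilate some $y'\in\Gamma$, arbitrarily close to $y$, whose restriction to $S\times I$ is not a multiple of that of $y$. By \eqref{EQ:adjust}, a small change of the components outside $I$ makes $y'$ the kernel vector. The left kernel is still spanned by $\lambda$. Since the tangent hyperplane is unchanged, \eqref{EQ:normal} gives a scalar $\beta$ such that $y'_t-\beta y_t$ is constant for every $t\in I$. These constants are zero, because $y_t$ and $y'_t$ have mean zero under $\nu_t$. This contradicts the choice of $y'$.
\end{proof}

\begin{lemma}\label{L:fold}
Let $\Gamma$ be irreducible, violate $(C_1)$, and not be labelled. Then on a neighborhood of some profile $\nu^0$ there is a continuous choice of solution $\ell(\nu)$, with $\ell(\nu^0)=0$ and $\ell(\nu)\neq0$ for almost every $\nu$.
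\end{lemma}

\begin{proof}
At a profile where $M$ has rank $n-1$, with kernel vector $y$ and left kernel vector $\lambda$, put
$$\theta:=\sum_{t\in B}\lambda_t\sum_{s\in S}\nu_t(s)\,y(s,t)^2.$$
Steps 1--3 show that $\theta\neq0$ at some such profile. Suppose to the contrary that $\theta=0$ at all of them.

\textsc{Step 1: Linear coordinates for the singular profiles.} Add a dummy state $*$, and extend each $\ell\in\Gamma$ by $\ell(*,t)=0$. In $\R^{(S\cup\{*\})\times B}$, with the standard inner product, let
$$R:=\{(s,t)\mapsto\ell(s,t)+z_t\ :\ \ell\in\Gamma,\ z\in\R^B\},\qquad G:=R^\perp.$$
To a pair $(\nu,\lambda)$ associate the array $d$ with $d(s,t)=\lambda_t\nu_t(s)$ for $s\in S$, and $d(*,t)=-\lambda_t$. Then $d\in G$ if and only if $\lambda^\top M(\nu)=0$.

Let $\bar\nu,\bar y,\bar\lambda$ be given by Lemma \ref{L:singular}, and let $O$ be a small open neighborhood in $G$ of the associated array. Since $\bar\lambda$ has no zero entry, each $d\in O$ comes from a unique pair $(\nu,\lambda)$ close to $(\bar\nu,\bar\lambda)$, which depends smoothly on $d$. The rank of $M(\nu)$ is $n-1$ throughout $O$, so we can choose a kernel vector $y=y(d)\neq0$ smoothly.

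The functional $\ell\mapsto\sum_t\lambda_t\sum_s\nu_t(s)y(s,t)\ell(s,t)$ vanishes at $y$, because $\theta=0$. It is therefore a combination of the rows of $M(\nu)$. So there is $z\in\R^B$ with
\begin{equation}\label{EQ:z}
\sum_t\lambda_t\sum_{s\in S}\nu_t(s)\bigl(y(s,t)+z_t\bigr)\ell(s,t)=0\qquad\text{for all }\ell\in\Gamma.
\end{equation}
Any $n-1$ rows are independent, as $\lambda$ has no zero entry. If we require one fixed entry of $z$ to be zero, then $z$ is unique and smooth in $d$.

Define $\alpha=\alpha(d)\in R$ by $\alpha(s,t):=y(s,t)+z_t$. I claim that the pointwise product $\alpha d$ lies in $G$. It is orthogonal to $\Gamma$ by \eqref{EQ:z}. Its sum over column $t$, including the dummy state, is $\lambda_tM_t(\nu)y=0$. This proves the claim.

\textsc{Step 2: All powers of $\alpha$ lie in $R$.} This is clear for the powers $0$ and $1$. Suppose that $\alpha^k\in R$ throughout $O$, for some $k\geq1$. Then
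$$\langle d,\alpha^{k+1}\rangle=\langle\alpha d,\alpha^k\rangle=0\qquad\text{on }O.$$
Differentiate in an arbitrary direction $d'\in G$, and write $\dot\alpha$ for the derivative of $\alpha$:
$$\langle d',\alpha^{k+1}\rangle+(k+1)\langle\alpha d,\alpha^{k-1}\dot\alpha\rangle=0.$$
The array $k\alpha^{k-1}\dot\alpha$ is a derivative of the $R$-valued map $\alpha^k$, so it lies in $R$. As $\alpha d\in G$, the second term is zero. Hence $\alpha^{k+1}\in G^\perp=R$.

\textsc{Step 3: The labels.} Fix $d\in O$. By Step 2 and polynomial interpolation, $R$ contains every function that is constant on the level sets of $\alpha(d)$. Let $C$ be the collection of these level sets. Let $\kappa(s,t)$ be the one containing $(s,t)$, and $\kappa_0(t)$ the one containing $(*,t)$. Subtracting from each column of an element of $R$ its value at $*$ gives an element of $\Gamma$. So the labelled space $\{\ell^x:x\in\R^C\}$ is contained in $\Gamma$. It contains $y(d)$, since $y(s,t)=\alpha(s,t)-\alpha(*,t)$. Only finitely many such spaces arise as $d$ varies, because a finite set has finitely many partitions.

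By \eqref{EQ:adjust}, every $y'\in\Gamma$ close to $\bar y$ is a kernel vector at a profile close to $\bar\nu$. There the rank is $n-1$, and the left kernel is spanned by a vector close to $\bar\lambda$. So $y'$ is a multiple of $y(d)$ for some $d\in O$. Thus finitely many labelled subspaces cover an open subset of $\Gamma$, and one of them equals $\Gamma$. This contradicts the hypothesis.

\textsc{Step 4: The second solution.} Take $\nu^0,y,\lambda$ with $\theta\neq0$, and let $Y$ be a complement of $\R y$ in $\Gamma$. For $\tau\in\R$ and $w\in Y$, define
$$H_t(\nu,\tau,w):=\sum_{s\in S}\nu_t(s)\,\frac{e^{\tau(y+w)(s,t)}-1}{\tau}.$$
This extends smoothly to $\tau=0$, where $H=M(\nu)(y+w)$. In particular $H(\nu^0,0,0)=0$. At this point the derivative in $w$ has image $\lambda^\perp$, and the derivative in $\tau$ has inner product $\theta/2\neq0$ with $\lambda$. By the implicit function theorem, $H=0$ has a smooth solution $(\tau(\nu),w(\nu))$ near $\nu^0$ that vanishes at $\nu^0$. Then $\ell(\nu):=\tau(\nu)(y+w(\nu))$ solves \eqref{EQ:system}. If $\ell(\nu)=0$, then $\tau(\nu)=0$, and so $M(\nu)$ is singular. By (F1) this happens only on a null set.
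\end{proof}

\begin{lemma}\label{L:residual}
Let $\Lambda^*$ result from any order of elimination.
\begin{itemize}
\item[(i)] For almost every $\nu$, all solutions in $\Lambda$ belong to $\Lambda^*$.
\item[(ii)] For every nonzero linear functional $\phi$ on $\Lambda^*$, there is a nonempty open set of profiles with a continuous choice of solution $\ell(\nu)\in\Lambda^*$ such that $\phi(\ell(\nu))\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by applying Lemma \ref{L:valid} at each step of the elimination.

For (ii), take $\Gamma=\Lambda^*$. Discard the columns on which $\Gamma$ vanishes, since their equations always hold, and let $T'$ be the set of remaining columns. For nonempty $B\subseteq T'$, the space $\Gamma|_B$ is nonzero, so it satisfies none of $(C_1)$--$(C_3)$. By (F3), $r(I)\geq|I|$ for all $I\subseteq T'$.

\textsc{Case 1: $\phi\notin U_I$ for every tight $I$.} The sets $(A_t)_{t\in T'}$ and $\{\phi\}$ satisfy Rado's condition. So at some profile the rows $M_t(\nu)$, $t\in T'$, and $\phi$ are independent. By the implicit function theorem, \eqref{EQ:system} and $\phi(\ell)=\varepsilon$ have a common solution, continuous in $(\nu,\varepsilon)$, for all nearby profiles and all small $\varepsilon$. Fix $\varepsilon\neq0$.

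\textsc{Case 2: $\phi\in U_J$ for some tight $J$.} Take $J$ minimal with these two properties. It is nonempty because $\phi\neq0$. Let $B$ be a minimal nonempty tight subset of $J$. Then $\Gamma|_B$ is irreducible and violates $(C_1)$. It is not labelled, since otherwise Rado's theorem would supply the map $\sigma$ in $(C_2)$. So Lemma \ref{L:fold} gives solutions $\ell_B(\nu_B)\in\Gamma|_B$ near some $\nu^0_B$.

I first extend them to all columns. Let $\Gamma^0$ consist of the elements of $\Gamma$ that vanish on $S\times B$. For $I\subseteq T'\setminus B$,
$$\dim\Gamma^0|_I=r(I\cup B)-r(B)\geq|I|.$$
By (F1), we can complete $\nu^0_B$ to a profile $\nu^0$ at which the rows in $T'\setminus B$ are independent on $\Gamma^0$. Lift $\ell_B(\nu_B)$ to $\Gamma$ by a fixed linear map. The lift vanishes at $\nu^0$. By the implicit function theorem, we can add a continuously varying element of $\Gamma^0$ so as to solve the remaining equations. We obtain, near $\nu^0$, a continuous solution $\ell(\nu)\in\Gamma$ that is nonzero on $S\times B$ for almost every $\nu$.

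Next, since $\phi\in U_J$, we may view $\phi$ as a functional on $\Gamma|_J$. Let $Z\subsetneq J$. Either $Z$ is not tight, or $\phi\notin U_Z$ by minimality of $J$. In both cases $\dim(U_Z+\R\phi)\geq|Z|+1$. So the elements of $\Gamma|_J$ that vanish on $S\times Z$ and are annihilated by $\phi$ form a space of dimension less than $|J\setminus Z|$. Apply Lemma \ref{L:count} to this space, on the columns $J\setminus Z$, for each $Z$. It follows that, for almost every $\nu$, any solution annihilated by $\phi$ vanishes on all of $S\times J$.

As $B\subseteq J$, we conclude that $\phi(\ell(\nu))\neq0$ for almost every $\nu$ near $\nu^0$. By continuity, this holds on a nonempty open set.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
By Lemma \ref{L:residual}, $\Lambda^*$ is the smallest subspace that contains all solutions for almost every $\nu$. So it does not depend on the order of elimination.

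\textsc{Part (a).} Outside a null set of profiles, every $h$ in Lemma \ref{L:reduction} lies in $L\cap(\Lambda^*+V)$. It is then constant on $S\times E$, so $\pi'$ and $\pi$ agree conditionally on $S\times E$.

\textsc{Part (b).} I first find, on a nonempty open set of profiles, a continuous $h(\nu)$ as in Lemma \ref{L:reduction} that is nonconstant on $S\times E$. If some element of $L\cap V$ is nonconstant on $S\times E$, take it as both $h$ and $v$. Otherwise, fix a linear map $\chi:\Lambda^*\to L$ with $\chi(\ell)-\ell\in V$. Every element of $L\cap(\Lambda^*+V)$ differs from some $\chi(\ell)$ by an element of $L\cap V$. Since \eqref{EQ:criterion} fails, the $\ell$ for which $\chi(\ell)$ is constant on $S\times E$ form a proper subspace of $\Lambda^*$. Apply Lemma \ref{L:residual}(ii) to a nonzero functional that vanishes on this subspace, and set $h(\nu):=\chi(\ell(\nu))$.

Let $\pi'\propto\pi e^{h(\nu)}$. The difference $\pi'_S(\cdot|E)-\pi_S(\cdot|E)$ is continuous in $(\pi_T,\nu)$, so it suffices to show that it is nonzero somewhere. Fix a profile in the open set with pairwise distinct components. If the column $h_t$ is nonconstant for some $t\in E$, let $\pi_T$ approach the point mass at $t$. The difference then has a nonzero limit. Otherwise, two columns $h_t$ and $h_{t'}$ with $t,t'\in E$ are different constants. Let $\pi_T$ approach the uniform distribution on $\{t,t'\}$. The difference then tends to a nonzero multiple of $\nu_t-\nu_{t'}$.

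\textsc{Part (c).} For $E=\{t\}$, condition \eqref{EQ:criterion} says that $\ell_t$ is constant for every $\ell\in\Lambda^*$. A nonzero space of constant columns satisfies $(C_1)$, so this is equivalent to $\Lambda^*|_{\{t\}}=\{0\}$. By Lemma \ref{L:reduction}, $\mu$ is identified if and only if every solution has $\ell_t=0$. This does not depend on $\pi_T$, so the last claim follows from (b).
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{C:separable}}}]
Elements of $\Lambda$ have the form $a(s)+b(t)$. After any elimination step, the surviving elements have constant $a$, and $(C_1)$ removes them. If no step is possible, then $\Lambda^*=\Lambda$. By Theorem \ref{T:main}(c), generic identification is thus equivalent to the existence of a first step.

No $\Lambda|_B$ satisfies $(C_1)$, since it contains a function of $s$ that takes both signs. For nonempty $B$,
$$r(B)=K-1+\dim W|_B=|B|+K-1-c(B),$$
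where $c(B)\leq c$ is the dimension of the space of vectors in $W^\perp$ supported in $B$. If $K\leq c$, then $r(T)<N$, and (F3) gives a step. If $K>c+1$, then (F2) rules out every step.

Let $K=c+1$. Then $r(B)\geq|B|$, with equality if and only if all of $W^\perp$ is supported in $B$. Only $(C_2)$ can apply. If $W$ is a partition space, then $\Lambda$ is labelled, with $\kappa(s,t)=s$ and $\kappa_0(t)$ a further label for the cell of $t$. Rado's theorem supplies $\sigma$, so $(C_2)$ holds on $T$.

Conversely, let $\Lambda|_B$ satisfy $(C_2)$. By (F2), $B$ is tight, so $W=\{b:b|_B\in W|_B\}$. For $s\neq s'$, the functional
$$x\mapsto\ell^x(s,t)-\ell^x(s',t)=x(\kappa(s,t))-x(\kappa(s',t))$$
is nonzero and does not depend on $t$. Hence $\kappa(s,t)=\kappa(s)$ does not depend on $t$. Also $\kappa(s)\neq\kappa_0(t)$ for all $s$ and $t$, since $\Lambda$ contains the constants. Restricting to $\{s\}\times B$ now shows that $W|_B$ consists of all functions of $\kappa_0(t)$. So $W$ is a partition space, in which the points outside $B$ are singleton cells.
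\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{C:interactions}}}]
Here $\Lambda=L$, $N=2^m$ and $q:=\dim W=\sum_{j\leq k}\binom mj$. Flips of coordinates preserve $W$ and act transitively on $T$. So the orthogonal projection on $W$ has constant diagonal $q/N$. Its principal submatrix on $B$ has rank $\dim W|_B$ and eigenvalues in $[0,1]$. Its rank is therefore at least its trace, and
$$r(B)=K\dim W|_B\geq Kq|B|/N.$$
If $Kq<N$, then $r(T)-r(T\setminus I)\leq Kq|I|/N<|I|$ for all nonempty $I$. Thus $(C_3)$ holds on $T$, and $\Lambda^*=\{0\}$.

Let $Kq\geq N$. I show that no step is possible, so that $\Lambda^*=\Lambda$. Condition $(C_3)$ fails by (F2), and $(C_1)$ fails because $\R^S\subseteq\Lambda$. Suppose that $\Lambda|_B$ satisfies $(C_2)$. Then $\dim W|_B\leq|B|/K<|B|$. So there is a minimal set $J\subseteq B$ whose evaluations are linearly dependent on $W$. Since $W$ contains the constants and separates points, $|J|\geq3$.

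Identify the evaluation at $(s,t)$ with the vector $\mathbf e_{\kappa(s,t)}-\mathbf e_{\kappa_0(t)}\in\R^C$, i.e., with an edge in a graph on the labels. For each $s$, the edges indexed by $t\in J$ are minimally dependent, so they form a cycle of length $|J|$. No vertex lies on all edges of such a cycle. Hence $\kappa_0(t)\neq\kappa_0(t')$ for some $t,t'\in J$. Both labels lie on the cycle of every $s$. So the nonzero vector $\mathbf e_{\kappa_0(t)}-\mathbf e_{\kappa_0(t')}$ lies, for every $s$, in the span of the evaluations on $\{s\}\times B$. But these spans are independent across $s$, because $L$ restricts each state separately. This is a contradiction.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:pointwise}}}]
Part (a) follows from Lemmas \ref{L:reduction} and \ref{L:valid}.

For (b), let $\nu^s$ be the $T_1\times T_2$ matrix with entries $\nu_t(s)$. By Lemma \ref{L:reduction}, $\mu$ is unidentified if and only if $\sum_sg(s)\nu^s$ has rank one for some nonconstant, strictly positive $g\in\R^S$. Rank problems of this general kind are known to be hard \citep{BFS1999}. The following reduction respects the positivity constraints.

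Given nonzero integers $w_1,\dots,w_n$ with $n\geq2$, it is NP-complete to decide whether a nonempty subfamily sums to zero. This is the subset sum problem \citep{Karp1972}, with the negative of the target added to the list. Set
$$T_1=T_2=\{0,\dots,n\},\qquad K=\tfrac{n(n+1)}2\leq n^2,\qquad\bar w=\max_i|w_i|,\qquad\varepsilon=\frac1{8\bar wK^2}.$$
For a matrix $Z$, obtain $\hat Z$ by subtracting row $0$ from the other rows, and then column $0$ from the other columns. This map is linear and invertible, and it preserves rank. Consider the space of matrices $Z$ such that $\hat Z$ is symmetric and
$$\hat Z_{00}=0,\qquad\hat Z_{ii}=\varepsilon\hat Z_{i0}\ \ (i\geq1),\qquad\sum_{i=1}^nw_i\hat Z_{i0}=0.$$
It has the $K-1$ coordinates $\hat Z_{i0}$ ($1\leq i<n$) and $\hat Z_{ij}$ ($1\leq i<j\leq n$). The corresponding basis $Z_1,\dots,Z_{K-1}$ has entries of absolute value at most $3\bar w$. With $\mathbf 1$ the matrix of ones, define
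$$\nu^{s_k}:=\tfrac1K\mathbf 1+2\varepsilon Z_k\quad(k<K),\qquad\nu^{s_K}:=\tfrac1K\mathbf 1-2\varepsilon\sum_{k<K}Z_k.$$
These matrices are strictly positive and sum to $\mathbf 1$. So they define a profile, which is computable in polynomial time.

Normalize $\sum_sg(s)=K$. Then $\sum_sg(s)\nu^s=\mathbf 1+Z$, where $Z=2\varepsilon\sum_{k<K}(g(s_k)-g(s_K))Z_k$. Note that $Z=0$ exactly when $g$ is constant. The matrix $\mathbf 1+Z$ has rank one if and only if $\hat Z_{ij}=\hat Z_{i0}\hat Z_{j0}$ for all $i,j\geq1$. This forces $\hat Z_{i0}\in\{0,\varepsilon\}$. If $Z\neq0$, the indices with $\hat Z_{i0}=\varepsilon$ then give a nonempty subfamily with sum zero.

Conversely, such a subfamily defines a nonzero $Z$ in the space, with coordinates in $[0,\varepsilon]$, such that $\mathbf 1+Z$ has rank one. The corresponding $g$ has $g(s_k)-g(s_K)\in[0,\frac12]$ and average one, so it is strictly positive. Hence $\mu$ is unidentified if and only if some nonempty subfamily sums to zero.
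\end{proof}

\end{document}
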